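\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Landau}{O}

\begin{document}

\title{The value at zero of Poincar\'e series on hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poincar\'e series of two points on a negatively curved manifold $M$ is the
sum of $e^{-s\ell}$ over the lengths $\ell$ of the geodesic arcs joining them.
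For closed surfaces, Dang and Rivi\`ere proved that its value at $s=0$ is
$1/\chi(M)$. We show that this identity does not extend to any dimension greater
than two, and we determine the closed hyperbolic manifolds for which it holds. On
a real hyperbolic manifold of even dimension, the value differs from $1/\chi(M)$
by an explicit combination of finitely many spectral projectors. This difference
is non-constant on a finite cover of every closed arithmetic manifold of even
dimension at least four. On complex, quaternionic, and octonionic hyperbolic
manifolds, the mean value is $\kappa/\chi(M)$ with an explicit rational number
$\kappa>1$. Finally, we treat real hyperbolic manifolds of finite volume and
obtain a Kronecker limit formula for three-manifolds with one cusp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Poincar\'e series of surfaces}
Let $M$ be a closed Riemannian manifold of negative curvature and let $x,y\in M$.
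For $\Re(s)$ sufficiently large, the Poincar\'e series of the pair $(x,y)$ is
\begin{align*}
\eta(x,y,s):=\sum_{c}e^{-s\ell(c)};
\end{align*}
here $c$ runs through the geodesic arcs from $x$ to $y$, including the constant
arc if $x=y$, and $\ell(c)$ is the length of $c$. On hyperbolic surfaces, series
of this kind were continued meromorphically by Huber \cite{Hub59}, by means of
their spectral expansion. In \cite{DR24}, Dang and Rivi\`ere obtained the
continuation in variable curvature. They also discovered that, on a closed
oriented surface,
\begin{align}\label{eq_DR}
\eta(x,y,0)=\frac{1}{\chi(M)}
\end{align}
for all $x$, $y$ and all negatively curved metrics. Up to sign, the right-hand
side is the linking number of two fibres of the unit cotangent bundle. Chaubet
\cite{Cha22} proved an analogue for surfaces with geodesic boundary. These
results are related to the theorem of Dyatlov and Zworski \cite{DZ17} that the
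order of the Ruelle zeta function of a surface at zero is topological. The
corresponding statement in dimension three was disproved in \cite{CDDP22}.

\subsection{Higher dimensions}
The linking number of two fibres equals $\pm1/\chi(M)$ in any dimension, provided
that $M$ is oriented and $\chi(M)\neq0$. The work \cite{DR24} therefore leaves
open whether \eqref{eq_DR} holds in higher dimensions or, failing this, whether
$\eta(x,y,0)$ is at least a topological invariant. We answer both questions in
the negative by computing the behaviour at $s=0$ on closed hyperbolic manifolds.

Let $M$ be a closed real hyperbolic manifold of dimension $n$, set
$\rho=(n-1)/2$, and let $\Pi_\lambda(x,y)$ be the kernel of the orthogonal
projection onto $\ker(\Delta-\lambda)$. For even $n$, we prove in Theorem
\ref{theo_even} that
\begin{align}\label{eq_intro_even}
\eta(x,y,0)=\frac{1}{\chi(M)}+\frac{\vol(M)}{\chi(M)}
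\sum_{m=1}^{n/2-1}\binom{\rho}{m}^{2}\,\Pi_{2m(n-1-2m)}(x,y).
\end{align}
The sum is empty for $n=2$, and for $n=4$ the formula reads
$\eta(x,y,0)=1/\chi(M)+3\pi^{2}\,\Pi_{2}(x,y)$. The correction does occur. By
Theorem \ref{theo_arith}, every closed arithmetic real hyperbolic manifold of
even dimension $n\geq4$ has a finite cover on which $\eta(x,y,0)$ depends on $x$
and $y$. Here we use the construction of Burger, Li, and Sarnak \cite{BLS92} and
the spectral gap of Bergeron and Clozel \cite{BC13}. For odd $n$, the series has
a pole at $s=0$, whose residue is given in Theorem \ref{theo_odd}.

On a closed complex, quaternionic, or octonionic hyperbolic manifold, identity
\eqref{eq_DR} fails even on average. We prove in Theorem \ref{theo_other} that
\begin{align}\label{eq_intro_kappa}
\frac{1}{\vol(M)}\int_{M}\eta(x,y,s)\,dy\,\bigg|_{s=0}=\frac{\kappa}{\chi(M)},
\end{align}
where $\kappa>1$ is a rational number depending only on the universal cover. For
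example, $\kappa=9/8$ for quotients of the complex two-ball.

All metrics in this article are locally symmetric. Our results exclude a
topological formula valid for every negatively curved metric, but they say
nothing about generic metrics.

\subsection{Manifolds with cusps}
On a real hyperbolic manifold of finite volume, we express the Laurent expansion
of $\eta(x,y,s)$ at $s=0$, up to and including the constant term, through the
automorphic Green's function at finitely many even integers (Theorem
\ref{theo_green}). If there is exactly one cusp and $n$ is even, the term
$1/\chi(M)$ disappears. For a three-manifold with one cusp, we obtain the
Kronecker limit formula
\begin{align*}
\eta(x,y,s)=\frac{\pi}{\vol(M)}\Bigl(-\frac{1}{s}+\mathcal{K}(x)+\mathcal{K}(y)
+c_M+1\Bigr)+\Landau(s),
\end{align*}
where $\mathcal{K}$ is the derivative of the Eisenstein series at $s=0$ and $c_M$
is a scattering constant.

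Our method is to expand $\eta(x,y,s)$ in the shifts of Huber's series, with
coefficients which vanish at $s=0$ except for the first one. Von Pippich
\cite{vP16} used an expansion of this type to continue the elliptic Eisenstein
series of a hyperbolic surface and to compare it with the Green's function at
$s=0$.

\subsection{Outline of the article}
Section 2 fixes the notation and collects the results that we quote. In section
3, we introduce the two series and prove the relation between them. Section 4
contains the meromorphic continuation and reduces the study of $s=0$ to finitely
many eigenvalues, whose contributions are computed in section 5. Section 6 is
devoted to arithmetic manifolds, and section 7 to manifolds of finite volume.

\section{Background material}

\subsection{Basic notation}
Let $\mathbb{F}$ be the real numbers, the complex numbers, the quaternions, or
the octonions, and let $\delta:=\dim_{\mathbb{R}}\mathbb{F}$. Let $\mathbb{H}$ be
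the hyperbolic space of dimension $k\geq2$ over $\mathbb{F}$, where $k=2$ if
$\delta=8$. The sectional curvature is normalized to be $-1$ if $\delta=1$, and
to range over $[-4,-1]$ otherwise. We put
\begin{align*}
n:=\delta k,\qquad N:=\frac n2,\qquad\beta:=\frac{\delta}{2}-1,\qquad
\rho:=N+\beta .
\end{align*}
The sphere of radius $r$ in $\mathbb{H}$ has area
\begin{align*}
A(r)=\frac{2\pi^{N}}{\Gamma(N)}\sinh(r)^{n-1}\cosh(r)^{\delta-1},
\end{align*}
and the non-negative Laplacian acts on radial functions by $\Delta f=-(Af')'/A$.

Let $\Lambda$ be a torsion-free lattice in the isometry group of $\mathbb{H}$ and
let $M:=\Lambda\backslash\mathbb{H}$. We use the same letter for a point of $M$
and for a lift of it, and we write $d$ for the distance on $\mathbb{H}$. A
comparison of volumes gives
\begin{align}\label{eq_count}
\#\{\gamma\in\Lambda\,|\,d(x,\gamma y)\leq R\}=\Landau(e^{2\rho R}),
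\end{align}
locally uniformly in $x$ and $y$. Except in subsection \ref{subsec_green} and
section \ref{sec_green}, we assume that $M$ is closed. If $n$ is even,
Hirzebruch's proportionality principle \cite{Hir58} states that
$(-1)^N\vol(M)/\chi(M)$ is the quotient of the volume by the Euler characteristic
for the compact dual of $\mathbb{H}$. Explicitly,
\begin{align}\label{eq_chi}
\frac{\vol(M)}{\chi(M)}=\pi^{\rho}\,\Gamma(-\rho)\quad(\delta=1),
\qquad
\frac{\vol(M)}{\chi(M)}=\frac{(-\pi)^{N}\beta!}{(k+1)\,\rho!}\quad(\delta\geq2).
\end{align}

\subsection{Special functions}
We write $(a)_l:=\Gamma(a+l)/\Gamma(a)$, and $F(a,b;c;z)$ denotes the
hypergeometric function. Besides the duplication formula and Stirling's formula,
we need the following identities from \cite[Chapter II]{Erd53}:
\begin{align}
F(a,b;c;1)&=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}
\qquad(\Re(c-a-b)>0),\label{eq_gauss}\\
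F(a,b;c;z)&=(1-z)^{c-a-b}F(c-a,c-b;c;z),\label{eq_euler}\\
F\Bigl(\frac s2,\frac{s+1}{2};s+1;z\Bigr)&=\Bigl(\frac{2}{1+\sqrt{1-z}}\Bigr)^{s}
\qquad(0\leq z\leq1).\label{eq_quadratic}
\end{align}

\subsection{Spectral expansions}\label{subsec_spectral}
Let $(\psi_j)_{j\geq0}$ be an orthonormal basis of $L^2(M)$ consisting of
real-valued eigenfunctions, with $\psi_0$ constant. We write their eigenvalues as
$\lambda_j=\rho^2-\nu_j^2$ with $\nu_j\in[0,\rho]\cup i\mathbb{R}_{>0}$, and we
put
\begin{align*}
\Pi_\lambda(x,y):=\sum_{\lambda_j=\lambda}\psi_j(x)\psi_j(y).
\end{align*}
Thus $\Pi_0=1/\vol(M)$, and $\Pi_\lambda=0$ if $\lambda$ is not an eigenvalue. By
the local Weyl law,
\begin{align}\label{eq_weyl}
\sum_{|\nu_j|\leq T}\psi_j(x)^2=\Landau(T^n)\qquad(T\geq1),
\end{align}
uniformly in $x$. The radial eigenfunction on $\mathbb{H}$ with eigenvalue
$\rho^2-\nu^2$ and value $1$ at the origin is
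\begin{align}\label{eq_spherical}
\Phi_\nu(r)=F\Bigl(\frac{\rho-\nu}{2},\frac{\rho+\nu}{2};N;-\sinh(r)^2\Bigr).
\end{align}
It is even in $\nu$ and satisfies $|\Phi_\nu|\leq1$ for $|\Re(\nu)|\leq\rho$ (see
\cite{Koo84}). The parameter $\nu$ will always lie in this strip.

Let $f$ be continuous on $[0,\infty)$ and $\Landau(e^{-\sigma r})$ for some
$\sigma>2\rho$. By \eqref{eq_count}, the kernel $\sum_\gamma f(d(x,\gamma y))$ is
continuous on $M\times M$. By \cite{Sel56}, the associated integral operator
multiplies $\psi_j$ by $\widehat f(\nu_j)$, where
$\widehat f(\nu):=\int_0^\infty f(r)\Phi_\nu(r)A(r)\,dr$. Hence
\begin{align}\label{eq_pretrace}
\sum_{\gamma\in\Lambda}f\bigl(d(x,\gamma y)\bigr)
=\sum_{j=0}^{\infty}\widehat f(\nu_j)\,\psi_j(x)\psi_j(y)
\end{align}
whenever the right-hand side converges uniformly. By \eqref{eq_weyl}, this is the
case if $\widehat f(\nu_j)=\Landau(|\nu_j|^{-n-1})$.

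\subsection{The Green's function}\label{subsec_green}
Let $\delta=1$ and let $M$ have finite volume. For $x\neq y$ in $M$ and
$\Re(s)>2\rho$, the kernel of $(\Delta-s(2\rho-s))^{-1}$ is
$G_s(x,y)=\sum_{\gamma\in\Lambda}g_s(d(x,\gamma y))$, where
\begin{align}\label{eq_free_green}
g_s(r):=\frac{\Gamma(s)}{2\pi^{\rho}\,\Gamma(s-\rho+1)}\,e^{-sr}
F(s,\rho;s-\rho+1;e^{-2r}).
\end{align}
It continues meromorphically to the whole $s$-plane. In the half-plane
$\Re(s)>\rho$, its poles are simple and come from the $L^2$-eigenvalues; the
residue at $s=\sigma$ is $\Pi_{\sigma(2\rho-\sigma)}(x,y)/(2\sigma-2\rho)$.

Assume that $M$ has exactly one cusp, isometric to $[u_0,\infty)\times T$ with
the metric $(du^2+g_T)/u^2$, where $T$ is a closed flat manifold. Let $E(x,s)$ be
the Eisenstein series, whose mean over $\{u\}\times T$ is
$u^{s}+\varphi(s)u^{2\rho-s}$. Both $E(x,s)$ and $\varphi(s)$ are meromorphic and
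have a simple pole at $s=2\rho$ with residue $\vol(T)/\vol(M)$. Moreover,
\begin{align}
E(x,2\rho-s)&=\varphi(2\rho-s)\,E(x,s),\label{eq_fe_eis}\\
G_s(x,y)-G_{2\rho-s}(x,y)&=\frac{E(x,s)\,E(y,2\rho-s)}{(2s-2\rho)\vol(T)}.
\label{eq_fe_green}
\end{align}
For these facts, see \cite{EGM98}, \cite{GM12}, and \cite{Mul83}.

\section{Definition and basic properties}

In this section, we relate the Poincar\'e series to a series with a smooth
kernel.

\begin{definition}
For $x,y\in M$ and $\Re(s)>2\rho$, we put
\begin{align*}
\eta(x,y,s):=\sum_{\gamma\in\Lambda}e^{-s\,d(x,\gamma y)},\qquad
P(x,y,s):=\sum_{\gamma\in\Lambda}\cosh\bigl(d(x,\gamma y)\bigr)^{-s}.
\end{align*}
The transforms $\widehat f(\nu)$ of the functions $e^{-sr}$ and $\cosh(r)^{-s}$
are denoted by $h(s,\nu)$ and $p(s,\nu)$, respectively.
\end{definition}

By \eqref{eq_count} and the bound $|\Phi_\nu|\leq1$, all four functions are
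holomorphic for $\Re(s)>2\rho$. The geodesic arcs from $x$ to $y$ correspond
bijectively to the elements of $\Lambda$, so that $\eta(x,y,s)$ is the series of
the introduction. We define entire functions $c_l(s)$ by
\begin{align*}
c_0(s):=2^{-s},\qquad
c_l(s):=2^{-s-2l}\,\frac{s\,(s+l+1)_{l-1}}{l!}\quad(l\geq1).
\end{align*}
Stirling's formula gives, locally uniformly in $s$,
\begin{align}\label{eq_cl}
c_l(s)=\Landau\bigl(|s|\,l^{-3/2}\bigr)\qquad(l\geq1).
\end{align}

\begin{lemma}\label{lem_relation}
For $\Re(s)>2\rho$, we have the absolutely convergent expansions
\begin{align}\label{eq_relation}
\eta(x,y,s)=\sum_{l=0}^{\infty}c_l(s)\,P(x,y,s+2l),\qquad
h(s,\nu)=\sum_{l=0}^{\infty}c_l(s)\,p(s+2l,\nu).
\end{align}
\end{lemma}

\begin{proof}
Since $(\frac s2)_l(\frac{s+1}{2})_l=4^{-l}(s)_{2l}$, the coefficient of $z^l$ on
the left-hand side of \eqref{eq_quadratic} is $2^sc_l(s)$. For
$z=\cosh(r)^{-2}$, the right-hand side is $(2e^{-r}\cosh(r))^{s}$. Therefore
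\begin{align*}
e^{-sr}=\sum_{l=0}^{\infty}c_l(s)\cosh(r)^{-s-2l}\qquad(r\geq0).
\end{align*}
By \eqref{eq_cl}, the sum of the absolute values of the terms is
$\Landau(\cosh(r)^{-\Re(s)})$. We may thus sum over $\Lambda$, or integrate
against $\Phi_\nu A$, term by term.
\end{proof}

\begin{lemma}\label{lem_diff}
The radial functions $f_s(r):=\cosh(r)^{-s}$ satisfy
\begin{align*}
\bigl(\Delta-s(2\rho-s)\bigr)f_s=s(s-2\beta)\,f_{s+2}.
\end{align*}
\end{lemma}

\begin{proof}
We have $\Delta f=-f''-(n-1)\coth(r)f'-(\delta-1)\tanh(r)f'$. It suffices to
substitute
\begin{align*}
f_s''=s^2f_s-s(s+1)f_{s+2},\qquad\coth(r)f_s'=-sf_s,\qquad
\tanh(r)f_s'=-s(f_s-f_{s+2}),
\end{align*}
and to recall that $2\rho=n+\delta-2$ and $2\beta=\delta-2$.
\end{proof}

\section{Meromorphic continuation}

We begin with the spectral expansion of $P(x,y,s)$. For surfaces it is due to
Huber \cite{Hub59}, and in general its coefficient is a standard Jacobi transform
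(see \cite{Koo84}). We include the short proof.

\begin{proposition}\label{prop_P}
We have
\begin{align}\label{eq_p}
p(s,\nu)=\pi^{N}\,
\frac{\Gamma\bigl(\frac{s-\rho+\nu}{2}\bigr)\Gamma\bigl(\frac{s-\rho-\nu}{2}\bigr)}
{\Gamma\bigl(\frac s2\bigr)\Gamma\bigl(\frac s2-\beta\bigr)}.
\end{align}
The expansion $P(x,y,s)=\sum_jp(s,\nu_j)\psi_j(x)\psi_j(y)$ continues $P(x,y,s)$
meromorphically to the whole $s$-plane. On each compact set of $s$, it converges
absolutely and uniformly in $(x,y,s)$ after the omission of finitely many terms.
\end{proposition}

\begin{proof}
Let $s>2\rho$ be real. We integrate the identity of Lemma \ref{lem_diff} against
$\Phi_\nu A$. Green's formula gives
\begin{align*}
\bigl((s-\rho)^2-\nu^2\bigr)\,p(s,\nu)=s(s-2\beta)\,p(s+2,\nu).
\end{align*}
The right-hand side of \eqref{eq_p} satisfies the same recursion, so the quotient
of the two sides has period $2$. As $s\to+\infty$, Laplace's method gives
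$p(s,\nu)\sim(2\pi/s)^{N}$. By Stirling's formula, the right-hand side of
\eqref{eq_p} is asymptotic to $\pi^N(s/2)^{\beta-\rho}=(2\pi/s)^N$. Hence the
quotient equals $1$.

For $s$ in a compact set and $|\nu_j|$ large, Stirling's formula also gives
$p(s,\nu_j)=\Landau(e^{-|\nu_j|})$. The remaining assertions now follow from
\eqref{eq_weyl} and \eqref{eq_pretrace}.
\end{proof}

Only finitely many eigenvalues will matter at $s=0$. For an integer $m$ with
$0\leq m\leq\rho$, we put
\begin{align*}
\mu_m:=4m(\rho-m)=\rho^2-(\rho-2m)^2.
\end{align*}
Let $I$ be the set of integers $m$ with $0\leq m\leq\rho/2$ if
$\rho\in\mathbb{Z}$, and with $0\leq m<\rho$ otherwise. Each of the numbers
$\mu_m$ then occurs for exactly one $m\in I$.

\begin{theorem}\label{theo_cont}
The functions $\eta(x,y,s)$ and $h(s,\nu)$ continue meromorphically to the whole
$s$-plane. As $s\to0$, we have, uniformly in $x$ and $y$,
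\begin{align}\label{eq_reduction}
\eta(x,y,s)=\sum_{m\in I}h(s,\rho-2m)\,\Pi_{\mu_m}(x,y)+\Landau(s).
\end{align}
\end{theorem}

\begin{proof}
Let $L\geq1$ be an integer. For $l\geq L$ and $\Re(s)>2\rho-2L$, we have
\begin{align*}
|P(x,y,s+2l)|\leq P(x,y,\Re(s)+2L),\qquad|p(s+2l,\nu)|\leq p(\Re(s)+2L,\rho).
\end{align*}
By \eqref{eq_cl}, the terms with $l\geq L$ in either series of
\eqref{eq_relation} sum to a holomorphic function on this half-plane. The terms
with $l<L$ are meromorphic by Proposition \ref{prop_P}. As $L$ is arbitrary, this
gives the continuation.

Now fix $L>\rho$. By \eqref{eq_cl}, the terms with $l\geq L$ contribute
$\Landau(s)$ as $s\to0$. With
\begin{align}\label{eq_hL}
h_L(s,\nu):=\sum_{l<L}c_l(s)p(s+2l,\nu)
=\frac{2^{-s}\pi^{N}}{\Gamma\bigl(\frac s2\bigr)}
\sum_{l<L}\frac{\bigl(\frac{s+1}{2}\bigr)_l}{l!\,(s+1)_l}\,
\frac{\Gamma\bigl(\frac{s-\rho+\nu}{2}+l\bigr)
\Gamma\bigl(\frac{s-\rho-\nu}{2}+l\bigr)}{\Gamma\bigl(\frac s2-\beta+l\bigr)},
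\end{align}
we thus have
\begin{align}\label{eq_truncate}
h(s,\nu)=h_L(s,\nu)+\Landau(s),\qquad
\eta(x,y,s)=\sum_{j=0}^{\infty}h_L(s,\nu_j)\psi_j(x)\psi_j(y)+\Landau(s).
\end{align}
Suppose that $\lambda_j$ is none of the $\mu_m$. Then neither of the numbers
$(\rho\pm\nu_j)/2$ is an integer. Hence the sum on the right-hand side of
\eqref{eq_hL} is holomorphic at $s=0$, and $h_L(0,\nu_j)=0$ because of the factor
$1/\Gamma(s/2)$. By the uniform convergence in Proposition \ref{prop_P}, these
$j$ together contribute $\Landau(s)$. For the finitely many remaining $j$, we
replace $h_L$ by $h$.
\end{proof}

In constant curvature, the series for $h(s,\nu)$ can be summed.

\begin{proposition}\label{prop_h}
For $\delta=1$, we have
\begin{align}\label{eq_h}
h(s,\nu)=\frac{\pi^{\rho}\,\Gamma(\rho+1)\,s}{2}\,
\frac{\Gamma\bigl(\frac{s-\rho+\nu}{2}\bigr)\Gamma\bigl(\frac{s-\rho-\nu}{2}\bigr)}
{\Gamma\bigl(\frac{s+\rho+\nu}{2}+1\bigr)\Gamma\bigl(\frac{s+\rho-\nu}{2}+1\bigr)},
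\end{align}
and $\eta(x,y,s)=\sum_jh(s,\nu_j)\psi_j(x)\psi_j(y)$ in the whole $s$-plane.
\end{proposition}

\begin{proof}
Put $a:=(s-\rho+\nu)/2$ and $b:=(s-\rho-\nu)/2$. Since $\beta=-1/2$, the
duplication formula gives $p(s,\nu)=2^{s-1}\pi^\rho\,\Gamma(a)\Gamma(b)/\Gamma(s)$.
Lemma \ref{lem_relation} then yields
\begin{align*}
h(s,\nu)=\frac{\pi^\rho s}{2}\sum_{l=0}^{\infty}
\frac{\Gamma(a+l)\Gamma(b+l)}{l!\,\Gamma(s+l+1)}
=\frac{\pi^\rho s}{2}\,\frac{\Gamma(a)\Gamma(b)}{\Gamma(s+1)}\,F(a,b;s+1;1).
\end{align*}
As $s+1-a-b=\rho+1$, formula \eqref{eq_h} follows from \eqref{eq_gauss}. By
Stirling's formula, $h(s,\nu_j)=\Landau(|\nu_j|^{-n-1})$ for large $|\nu_j|$,
locally uniformly in $s$. Together with \eqref{eq_weyl} and \eqref{eq_pretrace},
this proves the expansion.
\end{proof}

\section{The Laurent expansion at zero}

We now evaluate the right-hand side of \eqref{eq_reduction}, first in constant
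curvature.

\begin{theorem}\label{theo_even}
Let $M$ be a closed real hyperbolic manifold of even dimension $n$. For all
$x,y\in M$, the function $\eta(x,y,s)$ is holomorphic at $s=0$, and
\begin{align*}
\eta(x,y,0)=\frac{\vol(M)}{\chi(M)}\sum_{m=0}^{n/2-1}\binom{\rho}{m}^{2}\,
\Pi_{2m(n-1-2m)}(x,y).
\end{align*}
The term $m=0$ equals $1/\chi(M)$.
\end{theorem}

\begin{proof}
Here $\rho\notin\mathbb{Z}$ and $I=\{0,\dots,n/2-1\}$. By \eqref{eq_h},
\begin{align}\label{eq_h_special}
h(s,\rho-2m)=\frac{\pi^{\rho}\,\Gamma(\rho+1)\,s}{2}\,
\frac{\Gamma\bigl(\frac s2-m\bigr)\Gamma\bigl(\frac s2+m-\rho\bigr)}
{\Gamma\bigl(\frac s2+\rho-m+1\bigr)\Gamma\bigl(\frac s2+m+1\bigr)}.
\end{align}
As $s\to0$, we have $\frac s2\Gamma(\frac s2-m)\to(-1)^m/m!$, and the other
factors are regular. Using
$\Gamma(m-\rho)=(-1)^m\,m!\binom{\rho}{m}\Gamma(-\rho)$, we obtain
\begin{align*}
h(0,\rho-2m)=\pi^\rho\binom{\rho}{m}\frac{(-1)^m\,\Gamma(m-\rho)}{m!}
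=\pi^\rho\,\Gamma(-\rho)\binom{\rho}{m}^{2}.
\end{align*}
The theorem follows from \eqref{eq_reduction} and \eqref{eq_chi}.
\end{proof}

\begin{theorem}\label{theo_odd}
Let $M$ be a closed real hyperbolic manifold of odd dimension $n$. Then
$\eta(x,y,s)$ is an odd function of $s$, and
\begin{align*}
\eta(x,y,s)=\frac{2(-\pi)^{\rho}}{\rho!\;s}\sum_{0\leq m\leq\rho/2}
\binom{\rho}{m}^{2}\,\Pi_{2m(n-1-2m)}(x,y)+\Landau(s).
\end{align*}
In particular, $\eta(x,y,s)$ has a pole at $s=0$ whenever $x$ and $y$ are
sufficiently close.
\end{theorem}

\begin{proof}
Since $\rho$ is an integer, \eqref{eq_h} becomes
\begin{align*}
h(s,\nu)=2^{n}\pi^\rho\rho!\;s\prod_{m=0}^{\rho}
\bigl((s-\rho+2m)^2-\nu^2\bigr)^{-1}.
\end{align*}
The substitution $m\mapsto\rho-m$ shows that this is odd in $s$. By Proposition
\ref{prop_h}, so is $\eta(x,y,s)$. Both $\Gamma$-factors in the numerator of
\eqref{eq_h_special} now have a simple pole at $s=0$, whence
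\begin{align*}
\Res_{s=0}h(s,\rho-2m)=\frac{\pi^\rho\rho!}{2}\cdot
\frac{4\,(-1)^{\rho}}{m!^2\,(\rho-m)!^2}
=\frac{2(-\pi)^\rho}{\rho!}\binom{\rho}{m}^2 .
\end{align*}
The expansion follows from \eqref{eq_reduction}. For $x=y$, all terms of the sum
are non-negative and the first is positive. The last assertion follows by
continuity.
\end{proof}

From now until the end of Theorem \ref{theo_other}, let $\delta\geq2$, so that
$N$, $\beta$, and $\rho$ are integers and $\beta\leq\rho/2$. We put
$\omega_i:=4^{-i}\binom{2i}{i}$, which is the mean value of $\sin(t)^{2i}$, and
we define
\begin{align*}
A_m&:=\frac{(-\pi)^N}{N!}\sum_{i=0}^{\beta-m}
\frac{(N-m)_i\,(m-\beta)_i}{(N+1)_i\;i!}\,\omega_{N+i}
&&(0\leq m\leq\beta),\\
B_m&:=2(-1)^{\rho}\pi^{N}\sum_{l=\beta+1}^{m}
\frac{\omega_l}{l!\,(m-l)!\,(\rho-m-l)!\,(l-\beta-1)!}
&&(\beta<m\leq\rho/2).
\end{align*}

\begin{theorem}\label{theo_other}
Let $M$ be a closed complex, quaternionic, or octonionic hyperbolic manifold. All
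the constants $A_m$ and $B_m$ are non-zero, and the following assertions hold.
\begin{itemize}
\item[(i)] The function $\eta(x,y,s)$ has at most a simple pole at $s=0$, with
residue
\[
\sum_{\beta<m\leq\rho/2}B_m\,\Pi_{\mu_m}(x,y).
\]
\item[(ii)] If this residue vanishes identically on $M\times M$, then
\[
\eta(x,y,0)=\frac{\kappa}{\chi(M)}+\sum_{m=1}^{\beta}A_m\,\Pi_{\mu_m}(x,y),
\]
where
\[
\kappa=(k+1)\,\omega_k\quad(\delta=2),\qquad
\kappa=\frac{(k+1)(3k+1)}{2k+1}\,\omega_{2k}\quad(\delta=4),\qquad
\kappa=\frac{2379}{2048}\quad(\delta=8).
\]
\item[(iii)] The mean value formula \eqref{eq_intro_kappa} holds whether or not
the residue vanishes, and $\kappa>1$.
\end{itemize}
\end{theorem}

\begin{proof}
First let $\beta<m\leq\rho/2$, and put $\nu=\rho-2m$ in \eqref{eq_hL}. The
$l$-th quotient of $\Gamma$-functions is
\begin{align*}
\frac{\Gamma\bigl(\frac s2-m+l\bigr)\Gamma\bigl(\frac s2-\rho+m+l\bigr)}
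{\Gamma\bigl(\frac s2-\beta+l\bigr)}.
\end{align*}
At $s=0$, it has at most a simple pole unless $\beta<l\leq m$. In that range, it
is asymptotic to
\begin{align*}
\frac{4}{s^2}\,\frac{(-1)^{\rho}}{(m-l)!\,(\rho-m-l)!\,(l-\beta-1)!}.
\end{align*}
We have $1/\Gamma(s/2)\sim s/2$ and $(\frac12)_l/l!=\omega_l$. By
\eqref{eq_truncate}, the function $h(s,\rho-2m)$ therefore has a simple pole with
residue $B_m$. This residue is non-zero, since the terms defining $B_m$ have a
common sign.

Next let $0\leq m\leq\beta$, and put $V(r):=\int_0^r\Phi_{\rho-2m}(t)A(t)\,dt$
and $z:=-\sinh(r)^2$. For $m>0$, the differential equation gives
$V=-A\,\Phi_{\rho-2m}'/\mu_m$. Differentiating \eqref{eq_spherical} and applying
\eqref{eq_euler}, we find
\begin{align}
V(r)&=\frac{(-\pi)^N}{N!}\,z^N(1-z)^{\beta+1}F(m+1,\rho-m+1;N+1;z)\notag\\
&=\frac{(-\pi)^N}{N!}\,z^NF(N-m,m-\beta;N+1;z).\label{eq_V}
\end{align}
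This computation is valid for all real $m\in(0,\rho)$, so \eqref{eq_V} holds for
$m=0$ by continuity. The last hypergeometric series terminates. Hence $V(r)$ is a
finite sum $\sum_qv_qe^{2qr}$ over integers $q$, and integration by parts gives
\begin{align*}
h(s,\rho-2m)=s\int_0^\infty e^{-sr}V(r)\,dr=\sum_q\frac{s\,v_q}{s-2q}.
\end{align*}
This function is holomorphic at $s=0$ with value $v_0$. The coefficient $v_0$ is
the mean of $V(it)$ over $t\in[0,2\pi]$. As $z=\sin(t)^2$ for $r=it$, the second
line of \eqref{eq_V} gives $v_0=A_m$. The first line shows that $(-1)^NV(it)>0$
for $0<z<1$, and so $A_m\neq0$.

In view of \eqref{eq_reduction}, this proves (i). The non-zero projectors
$\Pi_{\mu_m}$ are linearly independent, so the residue vanishes identically only
if $\Pi_{\mu_m}=0$ for $\beta<m\leq\rho/2$. Moreover, $\Pi_{\mu_m}(x,\cdot)$ has
mean zero for every $m\in I$ with $m\neq0$. We thus obtain (ii) and
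\eqref{eq_intro_kappa} with $\kappa=A_0\chi(M)/\vol(M)$. By \eqref{eq_chi},
\begin{align*}
\kappa=(k+1)\binom{\rho}{\beta}\sum_{i=0}^{\beta}(-1)^i\binom{\beta}{i}
\frac{N}{N+i}\,\omega_{N+i}.
\end{align*}
Substituting $(N,\beta)=(k,0)$, $(2k,1)$, and $(8,3)$ gives the stated values.

It remains to show that $\kappa>1$ for $\delta=2,4$. Both expressions equal $1$
at $k=1$. They increase strictly with $k$, because $(3k+1)/(2k+1)$ does and
\begin{align*}
\frac{(k+2)\,\omega_{k+1}}{(k+1)\,\omega_k}
=\frac{(k+2)(2k+1)}{(k+1)(2k+2)}>1,\qquad
\frac{(k+2)\,\omega_{2k+2}}{(k+1)\,\omega_{2k}}
=\frac{(k+2)(4k+1)(4k+3)}{(k+1)(4k+2)(4k+4)}>1.
\end{align*}
Since $k\geq2$, this finishes the proof.
\end{proof}

\begin{corollary}\label{cor_class}
Let $M$ be a closed locally symmetric manifold of negative curvature and of
dimension $n$. The following are equivalent.
\begin{itemize}
\item[(a)] We have $\chi(M)\neq0$, and $\eta(x,y,s)$ is holomorphic at $s=0$ with
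value $1/\chi(M)$ for all $x\neq y$.
\item[(b)] The curvature is constant, $n$ is even, and, with the curvature
normalized to $-1$, none of the numbers $j(n-1-j)$ with $j=1,\dots,n/2-1$ is an
eigenvalue of $\Delta$.
\end{itemize}
\end{corollary}

\begin{proof}
Rescaling the metric only rescales $s$, so we may use our normalization. By
\eqref{eq_reduction}, the residue and the constant term of $\eta(x,y,s)$ are
continuous in $(x,y)$. Hence (a) extends to $x=y$. Theorems \ref{theo_odd} and
\ref{theo_other}\,(iii) then show that (a) forces $\delta=1$ and $n$ even. In
that case, the map $m\mapsto\min(2m,n-1-2m)$ permutes $\{1,\dots,n/2-1\}$, and
the equivalence follows from Theorem \ref{theo_even} with $x=y$.
\end{proof}

\section{The case of arithmetic manifolds}

In this section, we show that the eigenvalue condition of Corollary
\ref{cor_class} can fail. Let $\delta=1$ and $n\geq4$. Let $K\neq\mathbb{Q}$ be a
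totally real number field with ring of integers $\mathcal{O}$. Let $Q$ be a
quadratic form on $\mathcal{O}^{n+1}$ which has signature $(n,1)$ at one real
place and is definite at all others. The congruence subgroups of
$\SO(Q,\mathcal{O})$ act cocompactly on $\mathbb{H}$. For even $n$, every
cocompact arithmetic lattice is commensurable with a conjugate of such a group.
We quote the following theorem, which rests on Arthur's classification of
automorphic representations. It is used only in this section.

\begin{theorem}[Bergeron--Clozel \cite{BC13}]\label{theo_BC}
There is an $\varepsilon>0$, depending only on $n$, with the following property.
If $\Lambda\subset\SO(Q,\mathcal{O})$ is a congruence subgroup and
$\rho^2-\nu^2$ is an eigenvalue on $\Lambda\backslash\mathbb{H}$ with real
$\nu>1/2-\varepsilon$, then $\rho-\nu$ is an integer.
\end{theorem}

\begin{theorem}\label{theo_arith}
Let $n\geq4$ be even, and let $M$ be a closed arithmetic real hyperbolic manifold
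of dimension $n$. There are a constant $c>0$, finite covers $M_i$ of $M$, and
points $x_i\in M_i$ such that the Poincar\'e series $\eta_i$ of $M_i$ satisfy
\begin{align*}
|\eta_i(x_i,x_i,0)|\geq c\quad\text{for all }i,\qquad\text{whereas}\qquad
\lim_{i\to\infty}\frac{1}{\chi(M_i)}=0 .
\end{align*}
Each $\eta_i(x,y,0)$ is a non-constant real-analytic function on $M_i\times M_i$.
In particular, it takes irrational values, and it differs from $1/\chi(M_i)$ on
an open dense set.
\end{theorem}

\begin{proof}
We produce the eigenvalue $n-2$ by the construction of \cite{BLS92}. Let
$\Lambda\subset\SO(Q,\mathcal{O})$ be a torsion-free congruence subgroup
commensurable with the fundamental group $\Lambda_M$ of $M$. Choose
$v\in\mathcal{O}^{n+1}$ with $Q(v)>0$ at the indefinite place. Its orthogonal
complement defines a hyperplane $\Sigma\subset\mathbb{H}$. Since $Q$ is
anisotropic, the stabilizer $\Lambda_v$ acts cocompactly on $\Sigma$.

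Let $t$ be the signed distance from $\Sigma$. The volume element is
$\cosh(t)^{n-1}\,dt\,d\Sigma$, and $\Delta=-\partial_t^2-(n-1)\tanh(t)\,\partial_t$
on functions of $t$. As in Lemma \ref{lem_diff}, we find
\begin{align*}
\Delta\cosh(t)^{-a}=a(n-1-a)\cosh(t)^{-a}+a(a+2-n)\cosh(t)^{-a-2}.
\end{align*}
Thus $f:=\cosh(t)^{2-n}$ is an eigenfunction on $\Lambda_v\backslash\mathbb{H}$
with eigenvalue $n-2$. It is square-integrable because $n>3$. Let $\vartheta$ be
a smooth function which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and
put $f_i:=\vartheta(|t|-i)f$ for $i\geq1$. Then
\begin{align}\label{eq_quasimode}
\bigl\|(\Delta-(n-2))f_i\bigr\|_2=\Landau\bigl(e^{-(n-3)i/2}\bigr).
\end{align}

For an integer $q\geq1$, let $\Lambda_q$ be the congruence subgroup of all
$\gamma\in\Lambda$ with $\gamma v\equiv v\pmod q$. It contains $\Lambda_v$.
Choose a compact set $C\subset\mathbb{H}$ which maps onto the region
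$|t|\leq i+2$ of $\Lambda_v\backslash\mathbb{H}$. Only finitely many
$\gamma\in\Lambda$ satisfy $\gamma C\cap C\neq\emptyset$. If $q=q_i$ is large
enough, those with $\gamma v\neq v$ lie outside $\Lambda_{q}$. The region then
embeds into $Y_i:=\Lambda_{q_i}\backslash\mathbb{H}$. We may therefore regard
$f_i$ as a function on $Y_i$, and $\vol(Y_i)\to\infty$.

We have $n-2=\rho^2-(\rho-1)^2$ and $\rho-1\geq1/2$. By Theorem \ref{theo_BC},
there is a $g>0$, independent of $i$, such that every eigenvalue
$\lambda\neq n-2$ of $Y_i$ satisfies $|\lambda-(n-2)|\geq g$. Let $u_i$ be the
projection of $f_i$ onto the eigenspace of $n-2$. By \eqref{eq_quasimode},
\begin{align*}
\|f_i-u_i\|_2\leq g^{-1}\bigl\|(\Delta-(n-2))f_i\bigr\|_2\longrightarrow0.
\end{align*}
Now $\|u_i\|_2\leq\|f\|_2$, and $f_i=f$ on the fixed region $|t|\leq1$. Hence,
for large $i$, there is a point of $Y_i$ at which
$u_i^2\geq c_1\|u_i\|_2^2>0$, with $c_1$ independent of $i$. We discard the
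finitely many other $i$.

Let $M_i:=(\Lambda_{q_i}\cap\Lambda_M)\backslash\mathbb{H}$. This is a finite
cover of $M$, and a cover of $Y_i$ of degree at most
$D:=[\Lambda:\Lambda\cap\Lambda_M]$. Pulling back $u_i$, we find $x_i\in M_i$
with $\Pi_{n-2}(x_i,x_i)\geq c_1/D$. The eigenvalue $n-2$ corresponds to
$m=n/2-1\geq1$ in Theorem \ref{theo_even}. For $x=y$, all terms of the sum in
that theorem are non-negative. By \eqref{eq_chi}, we obtain
$|\eta_i(x_i,x_i,0)|\geq c$ and $|\chi(M_i)|\to\infty$. Finally,
$\eta_i(x,y,0)$ is a finite linear combination of products of eigenfunctions, so
it is real-analytic. It is non-constant because $\Pi_{n-2}\neq0$.
\end{proof}

\section{Relation to the automorphic Green's function}\label{sec_green}

In this section, $M$ is a real hyperbolic manifold of finite volume, and $x\neq y$
in $M$. For $m\geq0$, we put
\begin{align*}
b_m(s):=2\pi^{\rho}\,s\,(s+2m-\rho)\,\frac{(-\rho)_m}{m!}\,
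\frac{\Gamma(s-\rho+m)}{\Gamma(s+m+1)}.
\end{align*}

\begin{lemma}\label{lem_green}
For $\Re(s)>2\rho$, we have the identity
$\sum_{m\geq0}b_m(s)\,e^{sr}g_{s+2m}(r)=1$ of formal power series in $e^{-2r}$.
\end{lemma}

\begin{proof}
By \eqref{eq_free_green}, the coefficient of $e^{-2lr}$ is
$s\sum_{m=0}^{l}(s+2m-\rho)U_m$, where
\begin{align*}
U_m:=\frac{(-\rho)_m}{m!}\,\frac{(\rho)_{l-m}}{(l-m)!}\,
\frac{\Gamma(s-\rho+m)\,\Gamma(s+l+m)}{\Gamma(s+m+1)\,\Gamma(s+l+m-\rho+1)}.
\end{align*}
For $l=0$, it equals $1$. Let $l\geq1$ and $w(u):=u(s+u)$. We put
$X_m:=w(m)(w(l)-w(m-\rho))U_m$ for $0\leq m\leq l$, and $X_{l+1}:=0$. A
comparison of $U_{m+1}$ with $U_m$ shows that
$X_{m+1}=w(m-\rho)(w(l)-w(m))U_m$ for $0\leq m\leq l$. Hence
\begin{align*}
X_m-X_{m+1}=w(l)\bigl(w(m)-w(m-\rho)\bigr)U_m=\rho\,w(l)\,(s+2m-\rho)\,U_m.
\end{align*}
Since $X_0=X_{l+1}=0$ and $w(l)\neq0$, summation over $m$ shows that the
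coefficient vanishes.
\end{proof}

\begin{theorem}\label{theo_green}
If $n$ is odd, then
\begin{align*}
\eta(x,y,s)=\sum_{m=0}^{\rho}b_m(s)\,G_{s+2m}(x,y).
\end{align*}
If $n$ is even, then $\eta(x,y,s)$ continues meromorphically to $\Re(s)>-1$, and
\begin{align*}
\eta(x,y,s)=\sum_{m=0}^{n/2-1}b_m(s)\,G_{s+2m}(x,y)+\Landau(s)
\end{align*}
as $s\to0$. If, in the latter case, $G_s(x,y)$ has at most simple poles at
$s=0,2,\dots,n-2$, then
\begin{align}\label{eq_green_value}
\eta(x,y,0)=\pi^\rho\,\Gamma(-\rho)\sum_{m=0}^{n/2-1}\binom{\rho}{m}^2
(4m-2\rho)\Res_{s=2m}G_s(x,y).
\end{align}
\end{theorem}

\begin{proof}
If $n$ is odd, then $b_m=0$ for $m>\rho$. Lemma \ref{lem_green} is then a finite
identity between convergent series, which we sum over $\Lambda$.

Let $n$ be even, so that $0\notin\rho+\mathbb{Z}$. We have
\begin{align*}
b_m(s)\,g_{s+2m}(r)=\widetilde b_m(s)\,e^{-(s+2m)r}
F(s+2m,\rho;s+2m-\rho+1;e^{-2r}),
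\end{align*}
where $\widetilde b_0=1$ and
\begin{align*}
\widetilde b_m(s)=\frac{(-\rho)_m}{m!}\,\frac{s\,(s+m+1)_{m-1}}{(s-\rho+m)_m}
\qquad(m\geq1).
\end{align*}
Therefore
\begin{align*}
e^{-sr}-\sum_{m<n/2}b_m(s)\,g_{s+2m}(r)=e^{-sr}R(s,e^{-2r}),
\end{align*}
where $R(s,z)$ is holomorphic for $s\notin\rho+\mathbb{Z}$ and $|z|<1$, and
$R(0,z)=0$. By Lemma \ref{lem_green}, the function $R(s,z)$ is divisible by
$z^{n/2}$. The distances $d(x,\gamma y)$ are bounded away from zero, and
$n=2\rho+1$. By \eqref{eq_count}, the sum of the remainders over $\Lambda$ thus
converges locally uniformly for $\Re(s)>-1$, $s\notin\rho+\mathbb{Z}$. It has at
most poles at the excluded points, and it vanishes at $s=0$. This proves the
second assertion. Formula \eqref{eq_green_value} follows, since $b_m(0)=0$ and
$b_m'(0)=(4m-2\rho)\,\pi^\rho\,\Gamma(-\rho)\binom{\rho}{m}^2$.
\end{proof}

Assume now that $M$ has exactly one cusp. By \eqref{eq_fe_eis} and the equality
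of the residues of $E(x,s)$ and $\varphi(s)$ at $s=2\rho$, we can define
$\mathcal{K}(x)$ and $c_M$ by
\begin{align}\label{eq_kronecker}
E(x,s)=1+\mathcal{K}(x)\,s+\Landau(s^2),\qquad
\varphi(2\rho-s)=-\frac{\vol(T)}{\vol(M)}\Bigl(\frac1s+c_M+\Landau(s)\Bigr).
\end{align}

\begin{corollary}\label{cor_cusp}
If $M$ has exactly one cusp, then $G_s(x,y)$ is holomorphic at $s=0$, so that the
term $m=0$ in \eqref{eq_green_value} vanishes. In particular,
\begin{align*}
\eta(x,y,0)&=0&&(n=2),\\
\eta(x,y,s)&=\frac{\pi}{\vol(M)}\Bigl(-\frac1s+\mathcal{K}(x)+\mathcal{K}(y)
+c_M+1\Bigr)+\Landau(s)&&(n=3),\\
\eta(x,y,0)&=3\pi^2\,\Pi_2(x,y)&&(n=4).
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{eq_fe_eis} and \eqref{eq_fe_green},
\begin{align}\label{eq_G_at_zero}
G_s(x,y)=G_{2\rho-s}(x,y)
+\frac{\varphi(2\rho-s)}{(2s-2\rho)\vol(T)}\,E(x,s)\,E(y,s).
\end{align}
The two terms on the right have simple poles at $s=0$, with residues
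$-1/(2\rho\vol(M))$ and $1/(2\rho\vol(M))$, respectively. Hence $G_s(x,y)$ is
holomorphic there.

The cases $n=2$ and $n=4$ now follow from \eqref{eq_green_value}. For $n=4$, we
use that $s=2$ lies in the half-plane $\Re(s)>\rho$, and that
$\pi^{3/2}\Gamma(-\frac32)(\frac32)^2=3\pi^2$.

For $n=3$, we have $b_0=2\pi$ and $b_1=-2\pi$. Theorem \ref{theo_green} and
\eqref{eq_G_at_zero} give
\begin{align*}
\eta(x,y,s)=2\pi\bigl(G_{2-s}(x,y)-G_{2+s}(x,y)\bigr)
+\frac{\pi\,\varphi(2-s)}{(s-1)\vol(T)}\,E(x,s)\,E(y,s).
\end{align*}
The first term is odd in $s$ and equals $-2\pi/(s\vol(M))+\Landau(s)$. By
\eqref{eq_kronecker}, the second equals
\begin{align*}
\frac{\pi}{\vol(M)}\Bigl(\frac1s+\mathcal{K}(x)+\mathcal{K}(y)+c_M+1\Bigr)
+\Landau(s).
\end{align*}
Adding the two terms gives the formula.
\end{proof}

For the modular group, the analogous vanishing of the elliptic Eisenstein series
at $s=0$ is proved in \cite{vP16}.

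\end{document}
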